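\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\bn}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\pmcg}{PMCG}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Question}[Thm]{Question}
\newtheorem*{MainThm}{Theorem~\ref{thm:main}}
\newtheorem*{ContThm}{Corollary~\ref{cor:cont}}
\newtheorem*{WildThm}{Theorem~\ref{thm:wild}}
\newtheorem*{FinThm}{Theorem~\ref{thm:finite}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Only planar ends are forgettable}
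\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every epimorphism from the pure mapping class group of an orientable infinite-genus 2-manifold onto a big pure mapping class group comes from filling in planar ends. Continuity is not assumed: we show that an epimorphism from a Polish group onto a big (pure) mapping class group is always continuous. The classification extends to the full mapping class group when the end space is a finite union of self-similar sets, but it fails in general. We construct a 2-manifold without planar ends whose mapping class group surjects onto every non-archimedean Polish group and is not Hopfian.
\end{abstract}

\maketitle

\section{Introduction}

Filling in a puncture of a surface gives an epimorphism between pure mapping class groups. On a surface of infinite type, one can just as well fill in any open set of planar ends. This article is about the converse:
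\begin{quote}
\emph{Does every epimorphism between big mapping class groups come from filling in planar ends?}
\end{quote}
Versions of this question appear as \cite[Problem~4.45]{AIM}, \cite[Question~5.3]{AV}, and \cite[Question~1.7]{Six}. In infinite genus, we show that the answer is yes for pure mapping class groups and no for full ones.

All 2-manifolds are connected, orientable, second countable, and without boundary. For such an \(M\), let \(\mcg(M)\) be the group of isotopy classes of orientation-preserving homeomorphisms, and let \(\pmcg(M)\) be the subgroup acting trivially on the end space \(\cE(M)\). We write \(\Gamma_c(M)\) for the subgroup of compactly supported classes and \(\Gamma(M)\) for its closure in the compact-open topology. If \(O\subset\cE(M)\) is an open set of planar ends, possibly empty, then the subset \(M_O=M\cup O\) of the end compactification is again a 2-manifold. A homeomorphism \(g\) of \(M\) preserving \(O\) extends to a homeomorphism \(\bar g\) of \(M_O\). The first two terms below are taken from \cite{Six}.

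\begin{Def}
Let \(M\) and \(M'\) be infinite-type 2-manifolds, let \(G<\mcg(M)\), and let \(G'<\mcg(M')\).
\begin{itemize}
\item \(G\) is \emph{large} if \(\Gamma(M)<G\).
\item \(G\) is \emph{mostly pure} if \(G/(G\cap\pmcg(M))\) is countable.
\item A homomorphism \(\vp\colon G\to G'\) is \emph{forgetful} if there are a \(G\)-invariant open set \(O\) of planar ends and a homeomorphism \(f\colon M_O\to M'\) such that \(\vp([g])=[f\circ\bar g\circ f^{-1}]\) for all \([g]\in G\). If \(O=\varnothing\), then \(\vp\) is \emph{induced by a homeomorphism}.
\end{itemize}
\end{Def}

In our main theorem, the epimorphism is one of abstract groups and \(M\) may have planar ends. Self-similarity is recalled in Section~\ref{sec:prelim}.

\begin{MainThm}
Let \(M\) and \(M'\) be infinite-type 2-manifolds, with \(M\) of infinite genus, and let \(G<\mcg(M)\) and \(G'<\mcg(M')\) be large. Every epimorphism \(G\to G'\) is either forgetful or trivial on \(G\cap\pmcg(M)\). It is forgetful if
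\begin{enumerate}[(i)]
\item \(G\) is mostly pure, or
\item \(G=\mcg(M)\) and \(\cE(M)\) is a finite disjoint union of self-similar clopen sets.
\end{enumerate}
\end{MainThm}

The closest earlier work is that of Aramayona, de Pool, Skipper, Tao, Vlamis, and Wu \cite{Six}. They proved (i) for continuous epimorphisms when \(M\) has no planar ends. Under the same two assumptions, they proved (ii) when \(M\) is perfectly self-similar or \(\cE(M)\) is an ordinal of the form \(\omega^{\alpha+1}+1\). Condition (ii) covers both cases, as well as all stable surfaces (Remark~\ref{rem:stable}). The following corollary settles \cite[Problem~4.45]{AIM} and \cite[Question~1.4]{Six}.

\begin{Cor}
Let \(M\) be a non-compact 2-manifold with no planar ends, and let \(G<\mcg(M)\) be a large subgroup satisfying (i) or (ii). Every epimorphism from \(G\) onto a large subgroup is induced by a homeomorphism. In particular, \(G\) is Hopfian as an abstract group, and so \(\pmcg(M)\) is always Hopfian. \qed
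\end{Cor}

We remove the continuity assumption by showing that it comes for free, for reasons that involve only the target.

\begin{ContThm}
Every epimorphism from a Polish group onto a large subgroup of a big mapping class group is continuous.
\end{ContThm}

The authors of \cite{Six} expected their theorem to hold for all large subgroups. This is false, even for the full mapping class group: the second alternative in Theorem~\ref{thm:main} does occur. Recall that a Polish group is \emph{non-archimedean} if its open subgroups form a neighborhood basis of the identity. Every mapping class group of a 2-manifold is such a group.

\begin{WildThm}
There is an infinite-genus 2-manifold \(M\) with no planar ends such that, for every non-archimedean Polish group \(Q\), some continuous epimorphism \(\mcg(M)\to Q\) is trivial on \(\pmcg(M)\). In particular, \(\mcg(M)\) surjects onto every mapping class group, and it has a continuous surjective endomorphism that is neither injective nor forgetful.
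\end{WildThm}

This answers \cite[Question~5.3]{AV} in the negative. For pure groups, on the other hand, the answer is positive as soon as the genus is at least six, by the case \(M=M'\) of the next theorem.

\begin{FinThm}
Let \(M\) and \(M'\) be infinite-type 2-manifolds of genus \(g\) and \(g'\), where \(6\le g\le\infty\) and \(g'\le 2g-1\). Every epimorphism \(\pmcg(M)\to\pmcg(M')\) is forgetful.
\end{FinThm}

We do not know how to remove these bounds when \(g\) is finite, and we make no progress on the finite-type problem \cite[Question~1.2]{Six}.

\begin{Question}
Is every epimorphism \(\pmcg(M)\to\pmcg(M')\) forgetful when \(M\) and \(M'\) are of infinite type and \(M\) has finite genus?
\end{Question}

\subsubsection*{Motivation and context}

Bavard--Dowdall--Rafi \cite{BDR} showed that isomorphisms between big mapping class groups are induced by homeomorphisms. In finite type, Aramayona--Souto \cite{AS} classified all homomorphisms within a range of genera. Both papers are used in our proof. Our treatment of Dehn twists follows the plan of \cite[\S4]{Six}, where curves are pushed to infinity and the lantern and braid relations are then applied. The use of torsion in case (ii) also comes from \cite{Six}. Allowing planar ends requires a different way of recovering the surface, and we do this through the curve graph.

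Homomorphisms \emph{out of} big mapping class groups are often discontinuous \cite{DD,BeDR}. As for homomorphisms \emph{into} them, Ghaswala--Iyer--Lyman--Vlamis \cite{GILV} recently proved that these groups have a unique Polish topology, which corresponds to the injective case of Corollary~\ref{cor:cont}. The new point is that the kernel of an epimorphism is closed. To see this, we solve an infinite nested system of equations, a method that goes back to Dudley \cite{Dudley}; see \cite{BC} for its use with acylindrically hyperbolic targets.

Theorem~\ref{thm:wild} rests on Ketonen's theorem \cite{Ketonen} on products of countable Boolean algebras. We use it to build a non-abelian analogue of the flux homomorphisms of \cite{APV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces and curves}

Subsurfaces are connected. A \emph{curve} is the isotopy class of a simple closed curve that bounds neither a disk nor a once-punctured disk. Two curves \emph{cross} if their geometric intersection number \(i(a,b)\) is positive, and they are \emph{disjoint} otherwise. Given distinct curves \(a\) and \(b\), some curve crosses \(a\) but not \(b\). Given finitely many curves in an infinite-type 2-manifold, some curve crosses all of them and some curve crosses none. If no boundary component of a compact subsurface bounds a disk, then its inclusion preserves intersection numbers, by the bigon criterion.

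\begin{Thm}[{\cite[Theorem~1.3]{BDR}, \cite{HMV2}}]\label{thm:curvegraph}
Let \(M\) and \(M'\) be 2-manifolds, one of them of infinite type. Every bijection between their sets of curves that preserves disjointness in both directions is induced by a homeomorphism. \qed
\end{Thm}

A \emph{Stone space} is a compact, metrizable, totally disconnected space. By \cite{Richards}, every nonempty Stone space is the end space of a 2-manifold with no planar ends, and \(\mcg(M)/\pmcg(M)\) is the group of homeomorphisms of \(\cE(M)\) preserving the set of non-planar ends. A \emph{copy} of a clopen set \(E\subset\cE(M)\) is a clopen set homeomorphic to \(E\) by a map that matches up the non-planar ends. Following Mann--Rafi \cite{MR}, a nonempty clopen set \(E\) is \emph{self-similar} if, in every finite clopen partition of \(E\), some piece contains a copy of \(E\).

\subsection{Mapping class groups and their topology}

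Let \(M\) be of infinite type. The group \(\mcg(M)\) acts faithfully on the countable set of curves \cite{HMV1}. It is Polish, and the stabilizers of finite sets of curves form a neighborhood basis of the identity \cite[\S4]{AV}. The subgroups \(\Gamma_c(M)\) and \(\Gamma(M)\) are normal, and \(\Gamma(M)\) is uncountable. The quotient \(\pmcg(M)/\Gamma(M)\) is abelian \cite{APV}, and it is trivial if \(M\) has finite genus \cite{PV}. Some neighborhood of the identity in \(\mcg(M)\) contains no nontrivial torsion \cite[Proposition~9]{ACCL}.

A mapping class is \emph{finitely supported} if it has a representative supported in a finite-type subsurface. Such a class moves only finitely many ends, all of them isolated, and it is compactly supported if it moves none. If it is nontrivial, then it has infinite order \cite[\S2]{BDR}. We write \(t_a\) for the left Dehn twist about \(a\).

\begin{Lem}[cf.~{\cite[Proposition~4.2]{BDR}}]\label{lem:countable}
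An element of a large subgroup whose conjugacy class is countable is finitely supported.
\end{Lem}

\begin{proof}
Its centralizer in \(\Gamma(M)\) is closed and has countable index, so it is open by the Baire category theorem. The element therefore commutes with \(t_a\), and hence fixes \(a\), for every curve \(a\) outside some finite-type subsurface. We may enlarge this subsurface so that its complementary components have infinite type, and the Alexander method \cite{HMV1} then applies to each of them.
\end{proof}

\subsection{Twists}

For curves \(a,b,d\) and an integer \(k\), we have \cite[Propositions~3.2 and~3.4]{Primer}
\begin{equation}\label{eq:twist}
i(t_d^k(a),a)=|k|\,i(d,a)^2
\qquad\text{and}\qquad
\bigl|\,i(t_d^k(a),b)-|k|\,i(d,a)\,i(d,b)\,\bigr|\le i(a,b).
\end{equation}
A twist about a curve bounding a disk or once-punctured disk is understood to be trivial. A \emph{multitwist} is a finite product of nonzero powers of twists about distinct, pairwise-disjoint curves, which we call \emph{its curves}. If two multitwists commute, then no curve of one crosses a curve of the other.

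For a finite-type surface \(Y\), possibly with boundary, \(\pmcg(Y)\) consists of the classes fixing the boundary and the punctures pointwise. If \(\Sigma\subset M\) is a compact subsurface, \(\Gamma_\Sigma\) denotes the image of \(\pmcg(\Sigma)\) in \(\Gamma_c(M)\).

A compact surface \(\Sigma\) of genus at least two has a finite set \(\cH\) of non-separating curves, the Humphries curves, whose twists generate \(\pmcg(\Sigma)\) \cite[\S4.4]{Primer}. Any two of them meet at most once, the graph recording the crossings is a tree, and a regular neighborhood of their union has the same genus as \(\Sigma\). We call \(\cH\) a \emph{Humphries tree}. By change of coordinates, any two curves of \(\Sigma\) that meet once form an edge of some Humphries tree. Thus, in genus at least two, \(\Gamma_c(M)\) is generated by non-separating twists, and these are all conjugate in \(\Gamma_c(M)\).

We will use the following three results.

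\begin{Thm}[Bridson \cite{Bridson}; see also \cite{AS}]\label{thm:bridson}
Let \(\Sigma\) and \(Y\) be finite-type surfaces, with \(\Sigma\) of genus at least three. Under any homomorphism \(\pmcg(\Sigma)\to\pmcg(Y)\), the image of a Dehn twist has a positive power that is a (possibly trivial) multitwist. \qed
\end{Thm}

\begin{Thm}[de Pool \cite{dP}]\label{thm:depool}
If multitwists \(T_1,T_2\) satisfy \(T_1T_2T_1=T_2T_1T_2\), then
\[
T_1=T\prod_{j=1}^k t_{a_j}^{\epsilon_j}\qquad\text{and}\qquad T_2=T\prod_{j=1}^k t_{b_j}^{\epsilon_j},
\]
where \(k\ge0\), \(\epsilon_j=\pm1\), \(i(a_j,b_l)=\delta_{jl}\), and \(T\) is a multitwist fixing every \(a_j\) and \(b_j\). \qed
\end{Thm}

\begin{Thm}[Aramayona--Souto {\cite[Theorem~1.1]{AS}}]\label{thm:AS}
Let \(\Sigma\) be a compact surface of genus \(g\ge6\), and let \(Y\) be a non-closed finite-type surface of genus at most \(2g-1\). Every nontrivial homomorphism \(\pmcg(\Sigma)\to\pmcg(Y)\) is induced by an embedding \(\Sigma\to Y\). \qed
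\end{Thm}

We end the section with a lemma on normal subgroups. Its second part is essentially \cite[Lemma~5.4]{Six}.

\begin{Lem}\label{lem:normal}
Let \(M\) be of infinite type, and let \(N<\mcg(M)\) be nontrivial and normalized by \(\Gamma_c(M)\).
\begin{enumerate}[(1)]
\item For any curves \(a\) and \(b\), there is \(u\in N\) such that \(u(a)\) crosses \(b\).
\item \(N\) is not abelian.
\end{enumerate}
\end{Lem}

\begin{proof}
Take \(g_0\in N\) and a curve \(c\) with \(e:=g_0(c)\ne c\), and choose \(d\) crossing \(e\) but not \(c\). Then \(g=t_dg_0t_d^{-1}g_0^{-1}\) lies in \(N\) and sends \(e\) to \(e':=t_d(e)\), which crosses \(e\). Conjugating by a high power of a twist about a curve that crosses \(a,b,e,e'\), we may assume by \eqref{eq:twist} that \(e\) crosses \(b\) and \(e'\) crosses \(a\). Set
\[
u_k=t_e^k\,g\,t_e^{-k}g^{-1}=t_e^kt_{e'}^{-k}\in N,\qquad a_k=t_{e'}^{-k}(a).
\]
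By \eqref{eq:twist}, \(i(e,a_k)\) grows linearly in \(k\) and \(i(a_k,b)\) grows at most linearly. Hence
\[
i(u_k(a),b)\ge k\,i(e,a_k)\,i(e,b)-i(a_k,b)>0
\]
for large \(k\), which proves (1).

For (2), choose a curve \(x\) disjoint from \(e\) and \(e'\), and use (1) to find \(u\in N\) such that \(y=u(x)\) crosses \(e\). Each \(u_k\) fixes \(x\). If \(N\) were abelian, it would also fix \(y\), so that \(t_e^{-k}(y)=t_{e'}^{-k}(y)\) for all \(k\). But the intersection number with \(e'\) is unbounded on the left and constant on the right.
\end{proof}

\section{Continuity of epimorphisms}

A large subgroup need not be Polish, but it contains \(\Gamma(M)\) as a Polish normal subgroup. We therefore prove continuity in the following form.

\begin{Thm}\label{thm:cont}
Let \(G\) be a topological group, let \(P\) be a normal subgroup that is Polish, and let \(M'\) be an infinite-type 2-manifold. If the image of a homomorphism \(\vp\colon G\to\mcg(M')\) contains \(\Gamma_c(M')\), then \(\vp|_P\) is continuous.
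\end{Thm}

\begin{Cor}\label{cor:cont}
Every epimorphism from a Polish group onto a large subgroup of a big mapping class group is continuous. \qed
\end{Cor}

If the kernel were not closed, we could solve certain infinite systems of equations in \(P\) by successive approximation. The next lemma gives a system that has no solution in the target.

\begin{Lem}\label{lem:nosolution}
Let \(e_0,e_1\) be curves with \(m=i(e_0,e_1)>0\), extend them to a sequence by \(e_{n+2}=e_n\), and let \(k=m+1\). There is no sequence of curves \(\{d_n\}_{n\ge0}\) satisfying \(d_n=t_{d_{n+1}}^k(e_n)\) for all \(n\).
\end{Lem}

\begin{proof}
Suppose there is, and set \(v_n=i(d_{n+1},e_n)\) and \(u_n=i(d_{n+1},e_{n+1})\). For \(n\ge1\), we have \(v_{n-1}=i(t_{d_{n+1}}^k(e_n),e_{n+1})\). If \(u_nv_n=0\), then \(t_{d_{n+1}}\) fixes \(e_n\) or \(e_{n+1}\), so \(v_{n-1}=m\). Otherwise \eqref{eq:twist} gives \(v_{n-1}\ge k-m\). Thus every \(v_n\) is positive. By \eqref{eq:twist} again, \(u_n=kv_{n+1}^2\ge k\), and so
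\[
v_{n-1}\ge ku_nv_n-m\ge k^2v_n-m>v_n .
\]
This is an infinite decreasing sequence of positive integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let \(K=P\cap\ker\vp\), and let \(L\) be its closure in \(P\). We claim that \(K=L\).

Suppose not. As \(L\) is normal in \(G\), the group \(\vp(L)\) is nontrivial and normalized by \(\Gamma_c(M')\). Fix a curve \(c\). By Lemma~\ref{lem:normal}, there is \(\alpha\in\vp(L)\) with \(m=i(\alpha(c),c)>0\). Let \(k=m+1\), choose \(s\in G\) with \(\vp(s)=t_c^k\), and define a continuous map \(w\colon L\to L\) by \(w(x)=xsx^{-1}s^{-1}\). Note that \(w(1)=1\).

We choose \(a_n\in L\) recursively, with \(\vp(a_n)=1\) for even \(n\) and \(\vp(a_n)=\alpha\) for odd \(n\). Write \(\Phi_n(x)=w(x)a_n\) and \(x_{n,j}=\Phi_n\circ\cdots\circ\Phi_j(1)\) for \(n\le j\). Since \(\Phi_{j+1}(1)=a_{j+1}\), the element \(x_{n,j+1}=\Phi_n\circ\cdots\circ\Phi_j(a_{j+1})\) tends to \(x_{n,j}\) as \(a_{j+1}\) tends to \(1\). Every coset of \(K\) in \(L\) is dense. So, with respect to a fixed complete metric on \(L\), we can choose \(a_{j+1}\) such that \(x_{n,j+1}\) is within \(2^{-j}\) of \(x_{n,j}\) for all \(n\le j\). The limits \(x_n=\lim_jx_{n,j}\) then exist and satisfy \(x_n=w(x_{n+1})a_n\).

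Let \(d_n=\vp(x_n)(c)\). Then \(\vp(w(x_{n+1}))=t_{d_{n+1}}^kt_c^{-k}\), and hence
\[
d_n=t_{d_{n+1}}^k(e_n),\qquad\text{where }e_n=t_c^{-k}\vp(a_n)(c).
\]
The curves \(e_n\) alternate between \(c\) and \(t_c^{-k}\alpha(c)\), which have intersection number \(m\). This contradicts Lemma~\ref{lem:nosolution}, so \(K\) is closed in \(P\).

Now let \(c\) be any curve in \(M'\), and choose \(s\in G\) with \(\vp(s)=t_c\). The subgroup
\[
\{x\in P:\vp(x)(c)=c\}=\{x\in P: xsx^{-1}s^{-1}\in K\}
\]
is closed and has countable index, so it is open by the Baire category theorem. Therefore \(\vp|_P\) is continuous.
\end{proof}

\section{Images of twists}

Throughout this section, \(M\) has infinite genus, \(G<\mcg(M)\) and \(G'<\mcg(M')\) are large, and \(\vp\colon G\to G'\) is an epimorphism that is nontrivial on \(\Gamma_c(M)\). Our goal is to show that \(\vp\) is geometric on each compact piece of \(M\).

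\begin{Prop}\label{prop:local}
For a suitable orientation of \(M'\), every compact subsurface \(\Sigma\subset M\) of genus at least six admits an embedding \(h\colon\Sigma\to M'\) such that
\begin{equation}\label{eq:local}
\vp(t_\gamma)=t_{h(\gamma)}\quad\text{for every simple closed curve }\gamma\subset\Sigma.
\end{equation}
\end{Prop}

We first show that non-separating twists go to multitwists, and then that they go to twists. This gives the genus bound needed to apply Theorem~\ref{thm:AS}.

By Theorem~\ref{thm:cont}, \(\vp\) is continuous on \(\Gamma(M)\). The group \(N=\vp(\Gamma_c(M))\) is nontrivial and normal in \(G'\), so Lemma~\ref{lem:normal} applies to it. For a non-separating curve \(a\), write \(\tau_a=\vp(t_a)\). These elements are conjugate and generate \(N\), so they are nontrivial. The conjugacy class of \(\tau_a\) in \(G'\) is the image of that of \(t_a\) in \(G\), which is countable. By Lemma~\ref{lem:countable}, \(\tau_a\) is finitely supported.

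\begin{Lem}\label{lem:lantern}
Let \(a\) be a non-separating curve in \(M\). If an open subgroup \(V<\mcg(M')\) is normalized by the centralizer of \(\tau_a\), then \(\tau_a\in V\).
\end{Lem}

\begin{proof}
Call a curve \(b\) a \emph{partner} of \(a\) if it is disjoint from \(a\) and \(M\ssm(a\cup b)\) is connected. Since the genus is infinite, there are partners \(c_n\) leaving every compact set. Then \(t_{c_n}\to1\), so \(\tau_c\in V\) for some partner \(c\). For any other partner \(b\), there is \(f\in\Gamma_c(M)\) with \(f(a)=a\) and \(f(c)=b\). As \(\vp(f)\) centralizes \(\tau_a\), we get \(\tau_b\in V\).

Finally, \(a\) is a boundary component of a four-holed sphere with connected complement. The lantern relation on this sphere expresses \(t_a\) as a word in the twists about six partners of \(a\).
\end{proof}

\begin{Lem}\label{lem:multitwist}
If \(a\) is non-separating, then \(\tau_a\) is a multitwist.
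\end{Lem}

\begin{proof}
Let \(Z\) be the finite set of isolated ends moved by \(\tau_a\). Its pointwise stabilizer satisfies the hypothesis of Lemma~\ref{lem:lantern}, so \(Z\) is empty. Thus every \(\tau_a\) is compactly supported.

Choose a compact subsurface \(\Sigma\supset a\) of genus at least three. The group \(\vp(\Gamma_\Sigma)\) is generated by finitely many compactly supported classes. It therefore lies in \(\pmcg(Y)\) for some finite-type subsurface \(Y\subset M'\), which we take large enough that \(\pmcg(Y)\) injects into \(\mcg(M')\). By Theorem~\ref{thm:bridson}, a positive power of \(\tau_a\) is a multitwist. Its set of curves \(A\) is preserved by the centralizer of \(\tau_a\).

Let \(V\) consist of the mapping classes that fix each curve of \(A\), together with its sides, and induce the trivial class on each finite-type component of \(M'\ssm A\). This subgroup is open, since it contains every class that is the identity on a sufficiently large finite-type subsurface. It is normalized by the stabilizer of \(A\). By Lemma~\ref{lem:lantern}, \(\tau_a\in V\). On an infinite-type component of \(M'\ssm A\), the class induced by \(\tau_a\) is finitely supported and has finite order, so it is trivial as well. Hence \(\tau_a\) is a product of twists about curves of \(A\).
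\end{proof}

\begin{Lem}\label{lem:twist}
If \(a\) is non-separating, then \(\tau_a=t_{a'}^{\pm1}\) for a curve \(a'\) in \(M'\). If \(b\) is also non-separating and \(i(a,b)\le1\), then \(i(a',b')=i(a,b)\).
\end{Lem}

\begin{proof}
Let \(A_c\) be the set of curves of \(\tau_c\). If \(c\) and \(d\) are disjoint, then \(\tau_c\) and \(\tau_d\) commute, so no curve of \(A_c\) crosses a curve of \(A_d\).

If \(i(c,d)=1\), then Theorem~\ref{thm:depool} applies to \(\tau_c\) and \(\tau_d\). We claim that the common factor \(T\) is trivial. A curve \(x\) of \(T\) would belong to both \(A_c\) and \(A_d\). Let \(\Sigma\) be any compact subsurface of genus at least two containing \(c\cup d\), and take a Humphries tree for \(\Sigma\) with \(\{c,d\}\) as an edge. Every vertex \(e\) of the tree is disjoint from \(c\) or from \(d\), so \(\tau_e\) fixes \(x\). Hence \(\vp(\Gamma_\Sigma)\) fixes \(x\). As \(\Sigma\) is arbitrary, \(N\) fixes \(x\), contradicting Lemma~\ref{lem:normal}. It follows that all exponents in \(\tau_c\) are \(\pm1\), and that crossing defines a bijection \(A_c\to A_d\) under which matched curves meet once.

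It remains to show that \(A_a\) has only one element. Suppose \(x,y\in A_a\) are distinct. Let \(\Sigma\supset a\) be a compact subsurface of genus at least two in which \(a\) is non-separating, and let \(\cH\) be a Humphries tree for \(\Sigma\) containing \(a\). Following the bijections along the edges of the tree, we can write \(A_e=\{z_e:z\in A_a\}\) for each \(e\in\cH\), with \(z_a=z\). Curves carrying different labels \(z\) are then disjoint.

Let \(\mathcal Z\) be the set of curves in \(M'\) that are disjoint from \(z_e\) for all \(z\neq x\) and all \(e\in\cH\). It contains \(x\). The twists about the curves \(x_e\) preserve \(\mathcal Z\), and the twists about the other curves \(z_e\) fix it pointwise. So \(\vp(\Gamma_\Sigma)\) preserves \(\mathcal Z\). As \(\Sigma\) is arbitrary, \(u(x)\) is disjoint from \(y\) for every \(u\in N\). This again contradicts Lemma~\ref{lem:normal}.
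\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The \(\tau_a\) are conjugate, so we can orient \(M'\) such that \(\tau_a=t_{a'}\) for all non-separating \(a\). Let \(\Sigma\) have genus \(g\ge6\), and let \(\cH\) be a Humphries tree for \(\Sigma\). Realize the curves \(c'\), for \(c\in\cH\), in minimal position, using parallel copies if some of them coincide. Let \(Y_0\) be a regular neighborhood of their union.

By Lemma~\ref{lem:twist}, \(Y_0\) is a plumbing of annuli along the tree \(\cH\). The first homology of such a plumbing is freely generated by the core curves. Its intersection form is determined by the tree, since signs can be adjusted by reorienting the cores. So \(Y_0\) has the same genus as a regular neighborhood of \(\cH\), namely \(g\).

Add to \(Y_0\) the complementary components that are disks or once-punctured disks, and let \(Y\) be the interior of the result. It is a finite-type surface of genus \(g\) bounded by essential curves. Composing \(\vp\) with restriction to \(Y\) gives a homomorphism \(\pmcg(\Sigma)\to\pmcg(Y)\) that sends \(t_c\) to \(t_{c'}\) for each \(c\in\cH\). By Theorem~\ref{thm:AS}, it is induced by an embedding \(h\colon\Sigma\to Y\). Thus \(h\) preserves orientation and \(h(c)=c'\) for \(c\in\cH\). The two homomorphisms \(\pmcg(\Sigma)\to\mcg(M')\) induced by \(h\) and by \(\vp\) agree on generators, and \eqref{eq:local} follows.
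\end{proof}

\section{Proof of the main theorem}

We restate the result to be proved.

\begin{Thm}\label{thm:main}
Let \(M\) and \(M'\) be infinite-type 2-manifolds, with \(M\) of infinite genus, and let \(G<\mcg(M)\) and \(G'<\mcg(M')\) be large. Every epimorphism \(G\to G'\) is either forgetful or trivial on \(G\cap\pmcg(M)\). It is forgetful if
\begin{enumerate}[(i)]
\item \(G\) is mostly pure, or
\item \(G=\mcg(M)\) and \(\cE(M)\) is a finite disjoint union of self-similar clopen sets.
\end{enumerate}
\end{Thm}

The main step is to pass from the embeddings of Proposition~\ref{prop:local} to a forgetful map. Rather than gluing the embeddings together, we use them to identify the forgotten ends and to construct an isomorphism of curve graphs. This step does not need infinite genus.

\begin{Prop}\label{prop:global}
Let \(M\) and \(M'\) be of infinite type, with \(M\) of genus at least six, and let \(\vp\colon G\to G'\) be an epimorphism between large subgroups. Suppose that every compact subset of \(M\) lies in a compact subsurface \(\Sigma\) admitting an embedding \(h\colon\Sigma\to M'\) that satisfies \eqref{eq:local}. Then \(\vp\) is forgetful.
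\end{Prop}

\begin{proof}
Exhaust \(M\) by compact subsurfaces \(\Sigma_n\) of genus at least six whose boundary components are separating. Choose embeddings \(h_n\colon\Sigma_n\to M'\) satisfying \eqref{eq:local}.

Call a simple closed curve \(\gamma\subset M\) \emph{negligible} if it bounds a planar subsurface \(D_\gamma\) and, on its other side, cobounds a pair of pants \(P\) with two non-separating curves \(a,b\) such that \(\vp(t_a)=\vp(t_b)\). This property is \(G\)-invariant.

\smallskip\noindent\emph{Claim 1. If \(\gamma\) is negligible, then \(h_n(\gamma)\) bounds a disk for all large \(n\). Conversely, if \(h_n(\gamma)\) bounds a disk for infinitely many \(n\), then \(\gamma\) is negligible.}

Suppose \(\gamma\) is negligible and \(n\) is large. The curves \(h_n(a)\) and \(h_n(b)\) are disjoint, essential, and isotopic, so they cobound an annulus \(R\). Now \(a\cup b\) cuts \(\Sigma_n\) into two pieces, one of which is mapped into \(R\). The piece not containing \(P\) has positive genus, so \(h_n(P)\subset R\). Hence \(h_n(\gamma)\) bounds a disk in \(R\).

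Conversely, if \(h_n(\gamma)\) bounds a disk, then \(\gamma\) separates \(\Sigma_n\) and the side mapped into the disk is planar. If this happens for infinitely many \(n\), then \(\gamma\) bounds a planar subsurface of \(M\). Its other side has positive genus, so it contains a pair of pants \(P\) bounded by \(\gamma\) and two non-separating curves \(a,b\). For a large \(n\) as above, the union of \(h_n(P)\) with the disk is an annulus, so \(\vp(t_a)=\vp(t_b)\). This proves the claim.

\smallskip
Let \(O\) be the set of ends of the subsurfaces \(D_\gamma\), as \(\gamma\) ranges over the negligible curves. It is a \(G\)-invariant open set of planar ends.

\smallskip\noindent\emph{Claim 2. A simple closed curve \(\delta\subset M\) is negligible if and only if it bounds a disk in \(M_O\).}

If \(\delta\) is negligible, then \(D_\delta\) together with its ends is such a disk. Conversely, suppose \(\delta\) bounds a planar subsurface \(D\) all of whose ends lie in \(O\). By compactness, for large \(m\), each component of \(D\ssm\Sigma_m\) lies in some \(D_\gamma\). Applying Claim 1 to these finitely many \(\gamma\), we see that for large \(n\), the image under \(h_n\) of each component of \(D\cap\partial\Sigma_m\) bounds a disk. So \(h_n(\delta)\) bounds a disk for all large \(n\), and \(\delta\) is negligible.

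\smallskip
Replace each \(h_n\) by the restriction to \(\Sigma_n\) of a much later embedding. By the two claims, we may then assume that a component \(\delta\) of \(\partial\Sigma_n\) bounds a disk in \(M_O\) if and only if \(h_n(\delta)\) bounds a disk in \(M'\). Let \(\bar\Sigma_n\subset M_O\) be the union of \(\Sigma_n\) with these disks, and extend \(h_n\) to an embedding \(\bar h_n\colon\bar\Sigma_n\to M'\). The \(\bar\Sigma_n\) exhaust \(M_O\). No boundary component of \(\bar\Sigma_n\) or of its image bounds a disk. Hence both the inclusion \(\bar\Sigma_n\to M_O\) and the map \(\bar h_n\) preserve intersection numbers.

Given a curve \(c\) of \(M_O\), choose a representative \(\gamma\subset M\). As \(c\) crosses some curve, \(h_n(\gamma)\) is essential for large \(n\), and by \eqref{eq:local} its isotopy class \(\Psi(c)\) does not depend on \(n\). Any two representatives of \(c\) are isotopic in \(\bar\Sigma_n\) for large \(n\), so \(\Psi(c)\) does not depend on \(\gamma\) either. The map \(\Psi\) preserves intersection numbers and is therefore injective. Conjugating the identity \(\vp(t_\gamma)=t_{\Psi(c)}\) gives
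\begin{equation}\label{eq:equivariant}
\Psi(\bar g(c))=\vp(g)(\Psi(c))\quad\text{for all }g\in G.
\end{equation}

We now show that \(\Psi\) is surjective. Its image contains a non-separating curve and is \(G'\)-invariant by \eqref{eq:equivariant}, so it contains every non-separating curve. Let \(d\) be any curve of \(M'\). Write \(t_d\) as a word in twists about non-separating curves \(\Psi(b_1),\dots,\Psi(b_k)\), and choose a non-separating curve \(\Psi(b_0)\) crossing \(d\). For large \(n\), all of these curves are isotopic into \(Z=\bar h_n(\bar\Sigma_n)\). Then \(t_d\) fixes each component of \(\partial Z\), so \(d\) is disjoint from \(\partial Z\). As \(d\) crosses \(\Psi(b_0)\), it is isotopic into \(Z\), say \(d=\bar h_n(c)\). Since \(c\) crosses \(b_0\), it is essential in \(M_O\), and \(d=\Psi(c)\).

By Theorem~\ref{thm:curvegraph}, \(\Psi\) is induced by a homeomorphism \(f\colon M_O\to M'\). By \eqref{eq:equivariant}, \(\vp(g)\) and \(f\bar gf^{-1}\) act in the same way on curves, so they are equal.
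\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for (ii)]
Let \(\vp\colon G\to G'\) be an epimorphism. If it is nontrivial on \(\Gamma_c(M)\), then it is forgetful by Propositions~\ref{prop:local} and~\ref{prop:global}. Otherwise it is trivial on \(\Gamma(M)\), by Theorem~\ref{thm:cont}. In that case \(\vp(G\cap\pmcg(M))\) is an abelian normal subgroup of \(G'\), so it is trivial by Lemma~\ref{lem:normal}. This cannot happen when \(G\) is mostly pure, because \(G'\) is uncountable.
\end{proof}

\begin{Thm}\label{thm:finite}
Let \(M\) and \(M'\) be infinite-type 2-manifolds of genus \(g\) and \(g'\), where \(6\le g\le\infty\) and \(g'\le 2g-1\). Every epimorphism \(\pmcg(M)\to\pmcg(M')\) is forgetful.
\end{Thm}

\begin{proof}
By the above, we may assume that \(g\) is finite, so that \(\pmcg(M)=\Gamma(M)\). An epimorphism \(\vp\) is continuous by Corollary~\ref{cor:cont}, so it is nontrivial on each non-separating twist. By Lemma~\ref{lem:countable}, the images of twists are finitely supported, and being pure, they are compactly supported. Hence, for each compact \(\Sigma\subset M\) of genus \(g\), the group \(\vp(\Gamma_\Sigma)\) lies in \(\pmcg(Y)<\mcg(M')\) for some finite-type subsurface \(Y\) with boundary. Theorem~\ref{thm:AS} provides an embedding \(\Sigma\to M'\) inducing \(\vp\) on \(\Gamma_\Sigma\). Since non-separating twists are conjugate, all these embeddings preserve orientation for one choice of orientation of \(M'\). Now apply Proposition~\ref{prop:global}.
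\end{proof}

\subsection{The full mapping class group}

For (ii), we must rule out epimorphisms that factor through the action on the ends. As in \cite[\S5.1]{Six}, we do so by finding involutions close to the identity. For a clopen set \(E\subset\cE(M)\), let \(H_E\) be the Polish group of homeomorphisms of \(E\) that preserve the set of non-planar ends.

\begin{Lem}\label{lem:selfsimilar}
If \(E\) is self-similar, then every continuous homomorphism \(\theta\colon H_E\to\mcg(M')\) is trivial.
\end{Lem}

\begin{proof}
Let \(X\) be the set of points of \(E\) all of whose neighborhoods contain a copy of \(E\). It is nonempty by compactness, and it is \(H_E\)-invariant. Fix \(x\in X\).

We first observe that a clopen set \(U\subset E\ssm\{x\}\) has copies that miss \(x\) and lie in any given neighborhood of \(x\). Indeed, if \(X=\{x\}\), then every homeomorphism from \(E\) onto a copy inside \(E\) fixes \(x\). If \(X\) has two points, then \(E\) contains two disjoint copies of itself. So does every neighborhood of \(x\), and one of these misses \(x\). In this second case \(X\) has at least four points.

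A \emph{swap} is an involution in \(H_E\) that exchanges two disjoint clopen sets and is the identity elsewhere. Let \(s\) be a swap whose support \(U\) misses \(x\). Exchanging \(U\) with a copy near \(x\) conjugates \(s\) to a swap with arbitrarily small support. Thus \(\theta(s)\) is a torsion element with conjugates arbitrarily close to the identity, and so \(\theta(s)=1\).

Now let \(g\in H_E\) fix \(x\), and let \(U\subset E\ssm\{x\}\) be clopen. Choose a copy \(U'\) of \(U\) that misses \(x\) and is disjoint from \(U\cup g(U)\). A swap of \(U\) with \(U'\), followed by a suitable swap of \(U'\) with \(g(U)\), agrees with \(g\) on \(U\). These products converge to \(g\) as \(U\) exhausts \(E\ssm\{x\}\), so \(\theta(g)=1\).

Finally, if \(g(x)\ne x\), choose a swap \(s\) that exchanges \(x\) and \(g(x)\) and whose support misses a third point of \(X\). Then \(\theta(s)=1\), by the above applied to that point. As \(sg\) fixes \(x\), we get \(\theta(g)=1\).
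\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
An epimorphism \(\mcg(M)\to G'\) that is not forgetful induces an epimorphism \(H_{\cE(M)}\to G'\), which is continuous by Corollary~\ref{cor:cont}. Write \(\cE(M)=E_1\sqcup\dots\sqcup E_k\) with each \(E_j\) self-similar. By Lemma~\ref{lem:selfsimilar}, the kernel contains \(H_{E_1}\times\dots\times H_{E_k}\). This subgroup has countable index, whereas \(G'\) is uncountable.
\end{proof}

\begin{Rem}\label{rem:stable}
Suppose that every end \(x\) is \emph{stable}, that is, \(x\) has a clopen neighborhood \(U_x\) with a copy in every neighborhood of \(x\). Then \(\cE(M)\) satisfies the condition in (ii): take a finite subcover \(\{U_{x_j}\}\) and shrink it to a clopen partition in which the \(j\)th piece contains \(x_j\). This applies, for instance, when \(\cE(M)\) is countable and there are no planar ends. The end space of a perfectly self-similar 2-manifold is itself self-similar, as one sees from the decomposition in the proof of \cite[Lemma~5.7]{Six}.
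\end{Rem}

\section{Epimorphisms that are not forgetful}

In this last section, we show that some condition on the end space is needed in Theorem~\ref{thm:main}(ii).

\begin{Thm}\label{thm:wild}
There is an infinite-genus 2-manifold \(M\) with no planar ends such that, for every non-archimedean Polish group \(Q\), some continuous epimorphism \(\mcg(M)\to Q\) is trivial on \(\pmcg(M)\). In particular, \(\mcg(M)\) surjects onto every mapping class group, and it has a continuous surjective endomorphism that is neither injective nor forgetful.
\end{Thm}

Call a group \(H\) of homeomorphisms of a Stone space \(X\) \emph{full} if it contains every homeomorphism of \(X\) that agrees near each point with some element of \(H\). We first realize \(Q\) as a quotient of a closed full group. We then realize every closed full group as a quotient of the whole homeomorphism group of a larger Stone space. Both steps use the following theorem, which we state in its Stone dual form.

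\begin{Thm}[Ketonen \cite{Ketonen}]\label{thm:ketonen}
For every countable commutative semigroup \(S\), there are Stone spaces \(K(s)\), for \(s\in S\), such that \(K(s+t)\cong K(s)\sqcup K(t)\), and such that \(K(s)\cong K(t)\) only if \(s=t\). \qed
\end{Thm}

By first adjoining a new identity to \(S\), we may assume that every \(K(s)\) is nonempty.

\begin{Prop}\label{prop:flux}
For every non-archimedean Polish group \(Q\), there are a Stone space \(X\), a closed full subgroup \(H<\Homeo(X)\), and a continuous epimorphism \(\phi\colon H\to Q\).
\end{Prop}

\begin{proof}
Fix a neighborhood basis \(Q=U_0\ge U_1\ge\cdots\) of open subgroups. Let \(S\) be the commutative semigroup with a generator \(\langle n,m;U_nq\rangle\) for all \(n<m\) and each coset \(U_nq\) with \(qU_mq^{-1}\subset U_n\), subject to the relations
\[
\langle n,m;C\rangle+\langle m,l;D\rangle=\langle n,l;CD\rangle .
\]
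These make sense because \(U_nq\,U_mr=U_nqr\). The semigroup \(S\) is countable.

Consider a formal sum of generators whose intervals \([n_j,m_j)\) tile \([n,m)\). Applying a relation, in either direction, preserves this property. It also preserves the product of the cosets, taken in the order of the intervals. Hence generators with the same \(n,m\) and different cosets are distinct in \(S\). Theorem~\ref{thm:ketonen} now gives spaces \(K_{n,m}(q)\), defined when \(qU_mq^{-1}\subset U_n\), such that
\begin{equation}\label{eq:K}
K_{n,m}(q)\sqcup K_{m,l}(r)\cong K_{n,l}(qr),
\qquad
K_{n,m}(q)\cong K_{n,m}(r)\iff U_nq=U_nr.
\end{equation}

Let \(X\) be the one-point compactification of \(\bigsqcup_{n\ge0}K_{n,n+1}(1)\), with added point \(p\). Let \(A_n\) be the union of \(p\) with the pieces of index at least \(n\), so that \(A_n\ssm A_m\cong K_{n,m}(1)\). Say that a homeomorphism \(f\) of \(X\) fixing \(p\) has \emph{flux} \(q\in Q\) if, for every \(n\) and all sufficiently large \(m\),
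\begin{equation}\label{eq:flux}
f(A_m)\subset A_n\qquad\text{and}\qquad A_n\ssm f(A_m)\cong K_{n,m}(q).
\end{equation}
By \eqref{eq:K}, the flux is unique when it exists. Moreover, \eqref{eq:flux} persists when \(n\) is decreased or \(m\) is increased, so it is enough to check it for pairs \((n,m)\) with \(n\) arbitrarily large. If \(f\) and \(g\) have fluxes \(q\) and \(r\), then for \(l\gg m\gg n\),
\[
A_n\ssm fg(A_l)=\bigl(A_n\ssm f(A_m)\bigr)\sqcup f\bigl(A_m\ssm g(A_l)\bigr)\cong K_{n,l}(qr),
\]
so \(fg\) has flux \(qr\). Let \(H\) be the group of all \(f\) such that \(f\) has some flux \(q\) and \(f^{-1}\) has flux \(q^{-1}\), and set \(\phi(f)=q\). Membership in \(H\) depends only on the germ at \(p\), so \(H\) is full.

\emph{\(\phi\) is continuous.} If \(f\in H\) preserves \(A_n\), then \(A_n\ssm f(A_m)\cong A_n\ssm A_m\) for \(m>n\). By \eqref{eq:K}, \(\phi(f)\in U_n\).

\emph{\(H\) is closed.} Suppose \(f_k\in H\) converge to \(f\). By continuity, \(\phi(f_k)\) is Cauchy for both the left and right uniformities, so it converges to some \(q\in Q\). Given \(n\), choose \(m\) with \(f(A_m)\subset A_n\), and then \(k\) with \(f_k(A_m)=f(A_m)\) and \(\phi(f_k)\in U_nq\). For \(l>m\), both \(A_n\ssm f(A_l)\) and \(A_n\ssm f_k(A_l)\) are homeomorphic to \((A_n\ssm f(A_m))\sqcup(A_m\ssm A_l)\). So \(f\) has flux \(q\). In the same way, \(f^{-1}\) has flux \(q^{-1}\).

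\emph{\(\phi\) is surjective.} This is an Eilenberg swindle. Given \(q\in Q\), choose \(0=n_0<n_1<\cdots\) with \(q^{\pm1}U_{n_{j+1}}q^{\mp1}\subset U_{n_j}\). Write \(A'_j=A_{n_j}\) and \(L_j(r)=K_{n_j,n_{j+1}}(r)\). By \eqref{eq:K},
\[
A'_j\ssm A'_{j+2}\cong L_j(q)\sqcup L_{j+1}(q^{-1})\cong L_j(q^{-1})\sqcup L_{j+1}(q).
\]
So for each odd \(j\) there is a clopen set \(B_j\), with \(A'_{j-1}\supset B_j\supset A'_{j+1}\), such that
\[
A'_{j-1}\ssm B_j\cong L_{j-1}(q)\qquad\text{and}\qquad B_j\ssm A'_{j+1}\cong L_j(q^{-1}).
\]
Then \(B_j\ssm B_{j+2}\cong L_j(q^{-1})\sqcup L_{j+1}(q)\cong A'_j\ssm A'_{j+2}\). Also \(X\ssm B_1\cong L_0(q)\cong X\ssm A'_1\), because \(U_0=Q\). Hence there is a homeomorphism \(f\) of \(X\) with \(f(A'_j)=B_j\) for all odd \(j\). For these \(j\),
\[
A'_{j-1}\ssm f(A'_j)\cong L_{j-1}(q)\qquad\text{and}\qquad A'_j\ssm f^{-1}(A'_{j+1})\cong B_j\ssm A'_{j+1}\cong L_j(q^{-1}).
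\]
Thus \(f\in H\) and \(\phi(f)=q\).
\end{proof}

For the second step, we need a way to enlarge a Stone space \(Z\). Given nonempty Stone spaces \(Z_j\) and points \(z_j\in Z\), for \(j\in\bn\), let \(Z_\infty=\{\infty\}\cup\bigsqcup Z_j\) be the one-point compactification. The closed subset
\[
(Z\times\{\infty\})\cup\bigcup_j(\{z_j\}\times Z_j)\subset Z\times Z_\infty
\]
is a Stone space, which we say is obtained by \emph{attaching} \(Z_j\) to \(Z\) at \(z_j\). Each \(Z_j\) is clopen in it, and the first projection is a retraction onto \(Z\). A sequence of points \(y_k\in Z_{j_k}\) with \(j_k\to\infty\) converges to \(z\in Z\) if and only if \(z_{j_k}\to z\).

\begin{Prop}\label{prop:encode}
If \(X\) is a nonempty Stone space and \(H<\Homeo(X)\) is closed and full, then there are a Stone space \(E\) and a continuous epimorphism \(\Homeo(E)\to H\).
\end{Prop}

\begin{proof}
Declare two nonempty compact open subsets of \(X\times\bn\) equivalent if they are related by a homeomorphism that is locally of the form \((x,j)\mapsto(h(x),j')\) with \(h\in H\). Under disjoint union, the classes form a countable commutative semigroup. For a nonempty clopen set \(U\subset X\), let \(K(U)\) be the space that Theorem~\ref{thm:ketonen} assigns to the class of \(U\times\{1\}\). For \(f\in\Homeo(X)\), we claim that
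\begin{equation}\label{eq:H}
f\in H\iff K(f(U))\cong K(U)\text{ for every nonempty clopen }U.
\end{equation}
The forward direction is clear. Conversely, given a clopen partition of \(X\), choose an equivalence \(U\to f(U)\) for each piece \(U\). These assemble to an element of \(H\), as \(H\) is full. As the mesh of the partition tends to zero, these elements converge to \(f\), and \(H\) is closed.

\emph{Step 1: recording the spaces \(K(U)\).} Fix clopen partitions \(\cP_1=\{X\},\cP_2,\dots\) of \(X\), each refining the previous one, with mesh tending to zero. For each \(n\) and each \(U\in\cP_n\), attach a copy of \(K(U)\) to \(X\) at a point of \(U\). Call the resulting space \(Y\), let \(r\colon Y\to X\) be the retraction, and let \(Y_n\) be the union of the pieces attached for \(\cP_n\). If \(U\) is a union of members of \(\cP_n\), then \(Y_n\cap r^{-1}(U)\cong K(U)\). Let \(L\) be the group of homeomorphisms of \(Y\) preserving every \(Y_n\). We show that restriction to \(X\) maps \(L\) onto \(H\).

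Let \(F\in L\) restrict to \(f\), and let \(U\subset X\) be clopen and nonempty. The clopen sets \(F(r^{-1}(U))\) and \(r^{-1}(f(U))\) have the same intersection with \(X\). By compactness, they have the same intersection with \(Y_n\) for large \(n\). So \(K(U)\cong K(f(U))\), and \(f\in H\) by \eqref{eq:H}.

Conversely, let \(f\in H\). Let \(m(n)\) be the largest \(m\le n\) such that \(\cP_n\) refines \(f(\cP_m)\), and note that \(m(n)\to\infty\). For each \(U\in\cP_{m(n)}\), use \eqref{eq:H} to map \(Y_n\cap r^{-1}(U)\) homeomorphically onto \(Y_n\cap r^{-1}(f(U))\). As the mesh of \(\cP_{m(n)}\) tends to zero, these maps extend \(f\) to an element of \(L\).

\emph{Step 2: marking the sets \(Y_n\).} Attach to \(Y\) infinitely many Cantor sets at each point of a countable dense subset of \(Y\). At the same time, for each \(n\), attach infinitely many copies of the ordinal \(\omega^n+1\) at each point of a countable dense subset of \(Y_n\). Call the resulting space \(E\). We show that restriction to \(Y\) maps \(\Homeo(E)\) onto \(L\).

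Since \(\bigcup Y_n\) is dense in \(Y\), every neighborhood in \(E\) of a point of \(Y\) contains both a Cantor set and an isolated point. So \(E\ssm Y\) is the set of points having a neighborhood that is countable or perfect, and \(Y\) is invariant under \(\Homeo(E)\). Let \(R_n\) be the set of points of \(E\ssm Y\) that have a countable neighborhood and Cantor--Bendixson rank \(n\). Then \(\overline{R_n}\cap Y=X\cup\bigcup_{m\ge n}Y_m\), so each \(Y_n\) is invariant as well.

Conversely, let \(F\in L\), and enumerate the pieces attached in this step as \(Z_j\), attached at \(z_j\). We construct a bijection \(\sigma\) of \(\bn\) with \(Z_{\sigma(j)}\cong Z_j\) by going back and forth. At odd stages, take the least \(j\) for which \(\sigma(j)\) is undefined, and choose an unused \(j'\) with \(Z_{j'}\cong Z_j\) and \(d(z_{j'},F(z_j))<2^{-j}\). At even stages, take the least unused \(j'\), and choose a new \(j\) with \(Z_j\cong Z_{j'}\) and \(d(z_{j'},F(z_j))<2^{-j'}\). In both cases set \(\sigma(j)=j'\). These choices are possible because \(F\) preserves \(Y\) and each \(Y_n\). Since \(d(z_{\sigma(j)},F(z_j))\to0\), any homeomorphisms \(Z_j\to Z_{\sigma(j)}\) extend \(F\) to a homeomorphism of \(E\).

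Restriction to \(X\) is therefore a continuous epimorphism \(\Homeo(E)\to H\).
\end{proof}

To obtain one 2-manifold that works for all \(Q\), we use a theorem of Gao \cite{Gao}. We include a short proof in the spirit of Pestov--Uspenskij \cite{PU}.

\begin{Lem}\label{lem:universal}
There is a non-archimedean Polish group \(Q_\infty\) that admits a continuous epimorphism onto every non-archimedean Polish group.
\end{Lem}

\begin{proof}
Let \(F\) be the free group on \(x_0,x_1,\dots\). Fix a function \(\ell\) with \(0\le\ell(j)\le j\) that takes each non-negative integer value infinitely often. Let \(V_0\ge V_1\ge\cdots\) be the smallest decreasing sequence of subgroups of \(F\) such that \(x_j\in V_{\ell(j)}\) for all \(j\) and \(x_j^{\pm1}V_{n+1}x_j^{\mp1}\subset V_n\) for all \(j\le n\). The \(V_n\) form a basis at the identity for a group topology. Let \(Q_\infty\) be the Hausdorff two-sided completion of \(F\), which is Polish and non-archimedean.

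Given \(Q\), set \(U_0=Q\), and choose \(q_0,U_1,q_1,U_2,\dots\) in this order. Take \(q_j\) to be the next term of a fixed dense sequence in \(U_{\ell(j)}\). Take \(U_{j+1}\le U_j\) to be an open subgroup of diameter less than \(2^{-j}\) with \(q_k^{\pm1}U_{j+1}q_k^{\mp1}\subset U_j\) for all \(k\le j\). By minimality, the homomorphism \(x_j\mapsto q_j\) sends \(V_n\) into \(U_n\), and it does so with dense image. It therefore extends to a continuous homomorphism \(Q_\infty\to Q\) under which the image of every nonempty open set is somewhere dense. By the Baire category theorem, the image of \(Q_\infty\) is not meager. Being an analytic subgroup, it is open by Pettis's theorem \cite[Theorem~9.9]{Kechris}. As it is also dense, it is all of \(Q\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
By Propositions~\ref{prop:flux} and~\ref{prop:encode}, there are a Stone space \(E\) and a continuous epimorphism \(\Homeo(E)\to Q_\infty\). Let \(M\) be the 2-manifold with end space \(E\) and no planar ends. For every non-archimedean Polish group \(Q\), the composition
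\[
\mcg(M)\to\Homeo(E)\to Q_\infty\to Q
\]
is a continuous epimorphism that is trivial on \(\pmcg(M)\). Taking \(Q=\mcg(M)\) gives a surjective endomorphism that is not injective. It is not forgetful either, since a forgetful homomorphism is injective when there are no planar ends.
\end{proof}

\end{document}
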